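\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of a square-root lower bound\\ for truthful scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Christodoulou, Koutsoupias and Kov\'acs proved that deterministic
  truthful mechanisms for scheduling $n$ unrelated machines with
  submodular costs have approximation ratio at least $\sqrt{n-1}$. We
  give an elementary proof of about two pages, which works even when all
  machines are additive. Earlier proofs of this bound, and of the
  stronger bounds found since, either characterize two-machine
  mechanisms or build an auxiliary mechanism by a limit or fixed-point
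  argument. Our proof needs only a telescoping sum for the utility of
  one machine and a greedy choice of tasks.
\end{abstract}

\section{Introduction}

A mechanism is an algorithm whose input is held by selfish
participants. It is \emph{truthful} if its payments make honest
reporting a dominant strategy for each of them. A basic question of
algorithmic mechanism design is how much this requirement costs in the
quality of the output.

Nisan and Ronen~\cite{NR01} posed the question for makespan minimization
on $n$ unrelated machines. They observed that the VCG mechanism has
approximation ratio $n$, proved a lower bound of $2$, and conjectured
that $n$ is optimal for deterministic mechanisms. The first lower bound
that grows with $n$ and applies to all such mechanisms is due to
Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK20}. They obtained
$\sqrt{n-1}$ by letting one machine have a submodular cost function. The
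conjecture has since been proved~\cite{CKK23}, but even the square-root
bound has so far required substantial machinery. The purpose of this
paper is to derive it directly from the definition of truthfulness.

\subsection{Our result}

We prove the main theorem of~\cite{CKK20} in the following form.

\begin{theorem}\label{thm:main}
  Every deterministic truthful mechanism for scheduling $n$ unrelated
  machines with submodular cost functions has approximation ratio at
  least $\sqrt{n-1}$. This remains true if truthfulness and the
  approximation guarantee are required only for additive cost functions.
\end{theorem}

A mechanism stays truthful when its domain is restricted. The second
sentence therefore implies the first, and it also gives the refinements
stated in~\cite{CKK20}: only one machine is non-additive, its costs are
arbitrarily close to additive, and the ratio is measured on additive
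instances. The bound for additive costs is known~\cite{CKK21}; our
contribution is the proof.

\paragraph{The number of tasks.}
As usual, the ratio is the worst case over all numbers of tasks. Our
additive instances have tower-type size in $n$, whereas the construction
of~\cite{CKK20} has $2(n-1)$ tasks. Section~\ref{sec:two}, which is not
needed for Theorem~\ref{thm:main}, shows that the same key lemma
recovers this count when one machine is submodular. That variant, unlike
the construction of~\cite{CKK20}, uses costs that are far from additive.

\subsection{Overview of the techniques}

Suppose that a mechanism has ratio $\rho<\sqrt{n-1}$, and let $\tau$ be
slightly below $1/\rho$. One machine is the \emph{root} and the others
are \emph{leaves}. Each leaf competes with the root for its own cluster
of tasks. Initially all tasks cost the root nothing, so it receives all
of them. We raise its cost to $\tau$ on one task per cluster, in such a
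way that it still receives everything. Its load is then
$(n-1)\tau>\rho$, although the leaves could process these tasks in time
$1$.

\paragraph{A telescoping sum.}
We must show that few tasks of a cluster are unsuitable for this. Take
$N$ unsuitable tasks, and let $F$ be the utility that the root loses
when all of them become prohibitively expensive for it. The
approximation guarantee forces $F\ge N/\rho-O(1)$ when they cost the
leaf about $1$, and $F=O(\log N)$ when they cost the leaf almost
nothing. Now lower the costs of the leaf one task at a time. Once the
root has been priced out of a task, the cost of the leaf for it has no
bearing on the rest of the cluster. Hence each step lowers $F$ by at
most the root's critical value for that one task, which is at most
$\tau$. As $\tau<1/\rho$, this bounds $N$.

\paragraph{A greedy choice.}
The telescoping changes the costs of one leaf, and the tasks chosen
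earlier must remain suitable under these changes. Only finitely many
cost vectors occur, so it is enough to make each cluster much larger
than the later ones.

\subsection{Related work}

For additive costs, the lower bound of $2$ was raised to larger
constants in~\cite{CKV09,KV13,GHP20,DS20}, and the tight bound for
anonymous mechanisms was shown in~\cite{ADL12}. The proof
in~\cite{CKK20} classifies all truthful mechanisms for two machines and
two tasks, and then studies the linear mechanisms that remain. The
bounds $1+\sqrt{n-1}$~\cite{CKK21} and $n$~\cite{CKK23} for additive
costs also rely on this classification, together with probabilistic
arguments over many parallel tasks.

Three recent papers prove a lower bound of $(n+1)/2$ even for mechanisms
that are truthful in expectation, and each of them implies
Theorem~\ref{thm:main}. Anastasiadis et al.~\cite{ACKKS26} pass to a
limit of padded and averaged mechanisms. They use Laplace transforms to
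show that utilities are additive over parallel tasks, with a further
argument for discontinuities. Wang, Xu and Zhang~\cite{WXZ26} combine a
fixed-point theorem, smoothing, a M\"obius decomposition and Laplace
transforms. Li~\cite{Li26} constructs a limiting family of allocation
rules that is task-independent almost everywhere. These results are
stronger than ours, and so are those of~\cite{CKK21,CKK23}. In exchange
for the weaker bound, we work with the given mechanism throughout and
need no structure theorem for it.

Several ingredients come from earlier work. Stars with parallel tasks,
and the balance between root and leaves that yields $\sqrt{n-1}$, are
from~\cite{CKK20,CKK21}. Keeping the unused tasks at cost zero, and
looking for a star that goes entirely to the root, follow the Box
Theorem of~\cite{CKK23}; our safe instances are a variant of its boxes.
Lowering a machine's costs on the tasks it receives while raising the
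others goes back to~\cite{NR01}. Utility differences over parallel
tasks, constrained by the truthfulness of both competing machines, are
also central to~\cite{ACKKS26}. The new step is the telescoping
inequality of Lemmas~\ref{lem:step} and~\ref{lem:few}, which replaces
the classification and the additivity theorems.

\section{Preliminaries}

A set $M$ of $m$ tasks is to be partitioned among $n$ machines. Each
machine has a monotone cost function $c:2^M\to\R_{\ge0}$ with
$c(\emptyset)=0$, and its \emph{load} is the cost of the set it
receives. The \emph{makespan} is the largest load. The function $c$ is
\emph{submodular} if $c(S\cup T)+c(S\cap T)\le c(S)+c(T)$ for all $S,T$.
It is \emph{additive} if $c(S)=\sum_{j\in S}c_j$, and then we identify
it with the vector $(c_j)_{j\in M}$. We write $\one_D$ for the indicator
vector of $D\subseteq M$, and $e_j$ for $\one_{\{j\}}$.

\paragraph{Mechanism design setting.}
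A deterministic mechanism maps reported cost functions to a partition of
the tasks and a payment to each machine. It is \emph{truthful} if,
whatever the others report, every machine maximizes its payment minus
its true load by reporting its true costs. It has approximation ratio at
most $\rho$ if its makespan is at most $\rho$ times the optimum on every
input.

\paragraph{Prices and weak monotonicity.}
We use three standard consequences of truthfulness (see, for
example,~\cite{NR01,BCR06}). They hold under arbitrary tie-breaking.

\begin{lemma}\label{lem:basic}
  In a truthful mechanism, fix the reports of all machines but one.
  \begin{enumerate}
  \item[(a)] There are prices $p(S)\in\R\cup\{-\infty\}$ such that, with
    costs $c$, the machine receives a set $S$ of maximum \emph{profit}
    $p(S)-c(S)$. We call the maximum its \emph{utility} $u(c)$.
  \item[(b)] \emph{(Weak monotonicity.)} If it receives $S$ with costs
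    $c$ and $S'$ with costs $c'$, then $c'(S')-c(S')\le c'(S)-c(S)$.
  \item[(c)] Let $c$ be additive, let $D\subseteq M$, and let
    $r(\theta)$ be the number of tasks of $D$ that the machine receives
    with costs $c+\theta\one_D$. Then, for every $z\ge0$,
    \[
      u(c)-u(c+z\one_D)=\int_0^z r(\theta)\,d\theta\ \ge\ 0 .
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Two reports that yield the same set $S$ must yield the same payment.
  Call it $p(S)$, and put $p(S)=-\infty$ if no report yields $S$.
  Truthfulness now gives (a). For (b), add the inequalities
  $p(S)-c(S)\ge p(S')-c(S')$ and $p(S')-c'(S')\ge p(S)-c'(S)$. For (c),
  the function $\theta\mapsto u(c+\theta\one_D)$ is the maximum of
  finitely many affine functions, and one of slope $-r(\theta)$ attains
  the maximum at $\theta$. So its derivative is $-r(\theta)$ except at
  finitely many points.
\end{proof}

\section{Lower Bound}\label{sec:lb}

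In this section we prove Theorem~\ref{thm:main}. Suppose that a truthful
mechanism for additive costs has approximation ratio $\rho$, where
$1\le\rho<\sqrt{n-1}$. Fix $\tau$ with
\begin{equation}\label{eq:tau}
  \frac{\rho}{n-1}<\tau<\frac1\rho .
\end{equation}

\subsection{The construction}

Machine $0$ is the \emph{root}, and machines $1,\dots,n-1$ are the
\emph{leaves}. The tasks are partitioned into clusters
$C_1,\dots,C_{n-1}$, whose sizes will be chosen in
Section~\ref{sec:main}. An \emph{instance} is a pair $(t,s)$ with
$t\in\R_{\ge0}^M$ and $s\in(0,1]^M$. In it, task $j\in C_i$ costs
\[
  t_j\ \text{ for the root},\qquad
  s_j\ \text{ for leaf } i,\qquad
  \Theta=\rho m+1\ \text{ for every other leaf}.
\]
The optimum is at most $m$, so no machine ever receives a task that
costs it $\Theta$ or more. Thus \emph{every task goes to the root or to
its own leaf, and it goes to its leaf if $t_j\ge\Theta$}.

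The prices of the root depend only on $s$. We write $u(t,s)$ for its
utility.

\begin{definition}
  An instance $(t,s)$ is \emph{safe} if $M$ is the only set of maximum
  profit for the root. In particular, the root then receives all tasks.
\end{definition}

\begin{lemma}\label{lem:safe}
  \begin{enumerate}
  \item[(a)] Every instance $(0,s)$ is safe.
  \item[(b)] Suppose that $(t,s)$ is safe and that the root receives
    task $k$ in $(t+\theta e_k,s)$ for some $\theta>\tau$. Then it
    receives all tasks there, and $(t+\tau e_k,s)$ is safe.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Take $\delta>0$ with $\rho m\delta<\min_j s_j$. In
  $(\delta\one_M,s)$ the optimum is at most $m\delta$, so no leaf
  receives a task, and $M$ has maximum profit. Lowering the root's costs
  to $0$ benefits $M$ strictly more than any other set.

  (b) Raising $t_k$ lowers the profits of all sets containing $k$
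  equally, so $M$ remains the unique best among them. Hence the root
  receives $M$ in $(t+\theta e_k,s)$. The advantage of $M$ over any
  other set is affine in the increase of $t_k$. It is positive at $0$
  and nonnegative at $\theta$, and so it is positive at $\tau$.
\end{proof}

\subsection{From one task to a whole cluster}

Given $t$ and a set $D$ of tasks, let
\[
  F(s)=u(t,s)-u(t+\Theta\one_D,s)
\]
be the utility that the root loses when it is priced out of $D$. The
next lemma is the key step. Note that it places no condition on $s''_k$.

\begin{lemma}\label{lem:step}
  Let $k\in D\subseteq C_i$ and $\epsilon>0$. Let $s,s',s''$ agree
  outside $D$ and satisfy
  \[
    s'_j<s_j\quad (j\in D),\qquad\qquad
    s''_j=s'_j+\epsilon\quad (j\in D\setminus\{k\}).
  \]
  If $(t,s)$ and $(t,s')$ are safe but $(t+\tau e_k,s)$ is not, then
  $F(s')\le F(s'')+\tau$.
\end{lemma}
\begin{proof}
  We price the root first out of $k$ and then out of the rest of $D$.

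  Suppose that the root receives $k$ in $(t+\theta e_k,s')$ for some
  $\theta>\tau$. By Lemma~\ref{lem:safe}(b), leaf $i$ receives nothing.
  When its costs rise from $s'$ to $s$, weak monotonicity shows that it
  still receives no task of $D$. So the root receives $k$ in
  $(t+\theta e_k,s)$, and Lemma~\ref{lem:safe}(b) makes $(t+\tau e_k,s)$
  safe, a contradiction. Hence Lemma~\ref{lem:basic}(c) gives
  \begin{equation}\label{eq:first}
    u(t,s')-u(t+\Theta e_k,s')\le\tau .
  \end{equation}

  Next give the root the costs
  $t+\Theta e_k+\theta\one_{D\setminus\{k\}}$, where $\theta\ge0$. Leaf
  $i$ receives $k$ under both $s'$ and $s''$, so this task cancels from
  its weak monotonicity inequality. Its other costs in $D$ all rise by
  $\epsilon$. It therefore receives at most as many tasks of
  $D\setminus\{k\}$ under $s''$ as under $s'$, and the root receives at
  least as many. Integrating over $\theta\in[0,\Theta]$ with
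  Lemma~\ref{lem:basic}(c), we get
  \[
    u(t+\Theta e_k,s')-u(t+\Theta\one_D,s')
    \ \le\ u(t+\Theta e_k,s'')-u(t+\Theta\one_D,s'')
    \ \le\ F(s'').
  \]
  Adding~\eqref{eq:first} completes the proof.
\end{proof}

Since $\tau<1/\rho$, we can fix an integer $N\ge2$ such that
\begin{equation}\label{eq:N}
  \frac{N-1}{\rho}-1>\tau N+\rho(1+\ln N).
\end{equation}
Put $\epsilon=1/N^2$ and $G=\{\epsilon,2\epsilon,\dots,1\}$.

\begin{lemma}\label{lem:few}
  Let $B$ consist of one task from each of $C_1,\dots,C_{i-1}$, let
  $t=\tau\one_B$, and let $s\in G^M$ equal $1$ on $C_i$. Suppose that
  $(t,s')$ is safe for every $s'\in G^M$ that agrees with $s$ outside
  $C_i$. Then $(t+\tau e_k,s)$ fails to be safe for fewer than $N$ tasks
  $k\in C_i$.
\end{lemma}
\begin{proof}
  Suppose that it fails for all tasks of
  $D=\{1,\dots,N\}\subseteq C_i$. Put $a=1-1/N$. For $k=0,\dots,N$, let
  $s^k$ agree with $s$ outside $D$, and for $j\in D$ set
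  \[
    s^k_j=\begin{cases}
      k\epsilon & \text{if } j\le k,\\
      a+k\epsilon & \text{if } j>k.
    \end{cases}
  \]
  These values lie in $G$ and are smaller than $1$. Passing from
  $s^{k-1}$ to $s^k$ adds $\epsilon$ on $D\setminus\{k\}$, so
  Lemma~\ref{lem:step} gives $F(s^{k-1})\le F(s^k)+\tau$. Summing over
  $k$,
  \begin{equation}\label{eq:telescope}
    F(s^0)\le F(s^N)+\tau N .
  \end{equation}
  We estimate the two ends with Lemma~\ref{lem:basic}(c). To bound the
  optimum, we always give the tasks of $B$ to their leaves, whose loads
  are then at most $1$, and the tasks outside $B\cup D$ to the root at
  no cost.

  \emph{The cheap end.} Under $s^N$ the whole set $D$ costs leaf $i$
  exactly $1$, so the optimum of $(t+\theta\one_D,s^N)$ is at most $1$.
  The root thus receives at most $\rho/\theta$ tasks of $D$, and none if
  $\theta>\rho$. Hence
  \[
    F(s^N)\le\int_0^\rho\min\{N,\rho/\theta\}\,d\theta=\rho(1+\ln N).
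  \]

  \emph{The expensive end.} Under $s^0$ each task of $D$ costs leaf $i$
  exactly $a$. Let $0<\theta<\theta'<a/\rho$, and let $T$ be the set of
  tasks of $D$ that the leaf receives in $(t+\theta\one_D,s^0)$. Raise
  the root's costs on $T$ to $\theta'$ and lower them on $D\setminus T$
  to $0$. By weak monotonicity of the root, the leaf still receives $T$.
  Giving $D$ to the root shows that the optimum is now at most
  $\max\{1,\theta'|T|\}$, so $a|T|\le\rho\max\{1,\theta'|T|\}$. As
  $\rho\theta'<a$, this forces $|T|\le\rho/a$. Thus the root receives at
  least $N-\rho/a$ tasks of $D$ for every $\theta\in(0,a/\rho)$, and
  \[
    F(s^0)\ge\frac a\rho\Bigl(N-\frac\rho a\Bigr)=\frac{N-1}{\rho}-1 .
  \]
  The two estimates and~\eqref{eq:telescope} contradict~\eqref{eq:N}.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $0\le i\le n-1$, let $\Sigma_i$ be the set of vectors in $G^M$
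  that equal $1$ on $C_1\cup\dots\cup C_i$. Its size depends only on the
  clusters after $C_i$. We may therefore choose the cluster sizes in the
  order $i=n-1,\dots,1$ so that $|C_i|=N|\Sigma_i|$.

  We construct sets $B_i$, with one task from each of $C_1,\dots,C_i$,
  such that
  \[
    (\tau\one_{B_i},s)\ \text{ is safe for every } s\in\Sigma_i .
  \]
  Lemma~\ref{lem:safe}(a) allows $B_0=\emptyset$. Given $B_{i-1}$,
  Lemma~\ref{lem:few} applies to every $s\in\Sigma_i$, because changing
  $s$ on $C_i$ to other values of $G$ gives a vector of $\Sigma_{i-1}$.
  So each $s\in\Sigma_i$ rules out fewer than $N$ tasks of $C_i$. Some
  task of $C_i$ is ruled out by none of them, and we add it to $B_{i-1}$
  to obtain $B_i$.

  In the safe instance $(\tau\one_{B_{n-1}},\one_M)$ the root receives
  all tasks, and its load is $(n-1)\tau>\rho$ by~\eqref{eq:tau}. Giving
  the tasks of $B_{n-1}$ to their leaves and the rest to the root has
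  makespan $1$. This contradicts the approximation ratio $\rho$.
\end{proof}

\section{Two tasks per leaf}\label{sec:two}

A submodular root can treat two tasks as a single bundle. As in the
two-machine characterizations of~\cite{DS08,CKK20}, the critical value
of the bundle is monotone in its total cost for the leaf. This lets us
apply Lemma~\ref{lem:step} repeatedly to the same task, so large
clusters become unnecessary.

\begin{theorem}\label{thm:two}
  If one machine has submodular costs and the others are additive, then
  every deterministic truthful mechanism for $2(n-1)$ tasks has
  approximation ratio at least $\sqrt{n-1}$.
\end{theorem}
\begin{proof}
  Suppose that the ratio is $\rho<\sqrt{n-1}$, and take $\tau$ as
  in~\eqref{eq:tau}. Choose a new $\epsilon>0$ such that
  $b=1-4\epsilon>\rho\tau$, and a new integer $N$ such that
  $Nb/\rho>N\tau+2\rho$. Let the root be the submodular machine, and let
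  $C_i=\{i,i'\}$. We allow leaf costs in $(0,L]$, where $L=N+2$, and put
  $\Theta=\rho mL+1$. Lemmas~\ref{lem:safe} and~\ref{lem:step} hold with
  the same proofs.

  We show by induction on $i$ that $(\tau\one_{\{1,\dots,i\}},s)$ is
  safe whenever $(s_j,s_{j'})=(1,L)$ for all $j\le i$. The case $i=0$ is
  Lemma~\ref{lem:safe}(a), and the case $i=n-1$ gives the same
  contradiction as before. Suppose that the claim first fails at $i$,
  for some $s$. Let $t=\tau\one_{\{1,\dots,i-1\}}$ and $D=C_i$. Keep $s$
  fixed outside $D$, and write $F(x,y)$ for the value of $F$ when tasks
  $i$ and $i'$ cost the leaf $x$ and $y$. All these instances with root
  costs $t$ are safe by induction.

  For $\theta>0$, let $c_\theta(S)=t(S)+\theta$ if $S$ meets $D$, and
  $c_\theta(S)=t(S)$ otherwise. This function is monotone and
  submodular. Under it, $M$ is the unique best set that meets $D$, and
  its profit exceeds that of the best set avoiding $D$ by
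  $F(x,y)-\theta$. So both tasks of $D$ go to the root if
  $\theta<F(x,y)$, and both go to leaf $i$ if $\theta>F(x,y)$. Weak
  monotonicity of the leaf now gives
  \begin{equation}\label{eq:sum}
    x+y<x'+y'\quad\Longrightarrow\quad F(x,y)\le F(x',y').
  \end{equation}
  Put $y_q=1+qb$. For $q=1,\dots,N$, Lemma~\ref{lem:step} with $k=i$,
  followed by~\eqref{eq:sum}, yields
  \[
    F(1-\epsilon,y_q)\le F(\epsilon,y_q+\epsilon)+\tau
    \le F(1-\epsilon,y_{q-1})+\tau .
  \]
  Hence $F(1-\epsilon,y_N)\le F(1-\epsilon,1)+N\tau$.

  With leaf costs $(1-\epsilon,1)$ the optimum is at most $2$ for every
  $c_\theta$, so the root cannot receive $D$ when $\theta>2\rho$. Thus
  $F(1-\epsilon,1)\le2\rho$. With leaf costs $(1-\epsilon,y_N)$ and
  $\theta=y_N/\rho>1$, the optimum is at most $\theta$, so the leaf
  cannot receive $D$. Thus $F(1-\epsilon,y_N)\ge y_N/\rho>Nb/\rho$. It
  follows that $Nb/\rho<2\rho+N\tau$, contrary to the choice of $N$.
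\end{proof}

\end{document}
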